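# A convexity proof of the minimum coverage theorem for Bayesian credible intervals for lower bounded means

Claude

*Autonomous unpublished manuscript*

**Abstract:** Consider a nonnegative location parameter, a symmetric logconcave error density, and the flat prior on $[0,\infty)$. Marchand, Strawderman, Bosa and Lmoudden (2008) located the minimum of the frequentist coverage of the $100(1-\alpha)\%$ HPD interval and placed it between $1-\frac{3\alpha}{2}$ and $1-\frac{3\alpha}{2}+\frac{\alpha^2}{1+\alpha}$. We give a short, self-contained proof of their theorem, monotonicity statements included. The probability of non-coverage is majorized by a convex function, which need only be compared at two endpoints. We also show that the Laplace model has the smallest minimum coverage in the class.

## Contents

1. Introduction
2. Main results
3. Examples and final comments

References

## 1. Introduction

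Let $X$ have density $g(x-\theta)$, where $\theta\ge0$ and $g$ is logconcave and symmetric about $0$, with cdf $G$. For $\alpha\in(0,1)$, let $I(X)$ be the $100(1-\alpha)\%$ HPD interval under the prior $1_{[0,\infty)}(\theta)$. Our subject is the frequentist coverage
$$C(\theta)=P_\theta(\theta\in I(X)),\qquad \theta\ge 0 .$$
With $d_0=G^{-1}(\frac1{1+\alpha})$ and $d_1=G^{-1}(1-\frac\alpha2)$, Marchand, Strawderman, Bosa and Lmoudden [6] proved that:

**(i)** $C$ attains its minimum at $2d_0$;

**(ii)** $1-\frac{3\alpha}2\le C(2d_0)\le1-\frac{3\alpha}2+\frac{\alpha^2}{1+\alpha}$;

**(iii)** $C(\theta)\le1-\frac\alpha2$ for all $\theta\ge0$;

**(iv)** $C$ is decreasing on $(d_1,2d_0)$ and nondecreasing on $(2d_0,\infty)$.

Their proof shows that the endpoints of $I(x)$ are monotone, inverts them, and represents $C$ through three implicitly defined functions. The hard range is $\theta<2d_0$. On $(d_1,2d_0)$, two of these functions are differentiated, the derivatives are estimated in an appendix, and the estimates are compared by means of a special inequality for $g(z)/g(2z)$. The range $[0,d_1]$ is handled separately.

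Here one comparison covers the whole range $\theta<2d_0$. We fix $\tau\in(d_1,2d_0]$ and freeze the two values of $X-\tau$ beyond which $\tau$ is not covered. This gives an upper bound for $1-C$ on $[0,\tau]$ which is exact at $\tau$ and is convex after a change of scale. The bound is at most $\alpha$ at $0$ and exceeds $\alpha$ at $\tau$, so it is largest at $\tau$. No implicit differentiation, derivative estimates or special density inequality are needed, and the possible jump of $C$ requires no attention.

We turn to related work. The earlier bound $C\ge\frac{1-\alpha}{1+\alpha}$ is due to Roe and Woodroofe [7] and Zhang and Woodroofe [8] for normal models, and to Marchand and Strawderman [4, 5] in much greater generality. Ghashim, Marchand and Strawderman [3] extended the bound $1-\frac{3\alpha}2$ to other credible intervals based on logconcave pivots. Duisters and Schmidt-Hieber [1] obtained analogues, with remainder terms, for spike-and-slab priors.

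Several of our ingredients are known, although all are proved below. The form of $I(x)$ and the observation behind the bound $\frac{1-\alpha}{1+\alpha}$ (Lemma 2) come from [7] and [4]. The equations satisfied by the two frozen values appear in [6, Lemma 5], and splitting the coverage by the sign of $X-\theta$ is also used in [1]. Lemma 1(a) is the classical concavity of the power, or ROC, curve of likelihood ratio tests (see, e.g., [2]). Our contribution is the convex majorant in Theorem 1.

## 2. Main results

Throughout, $g$ is symmetric about $0$ and logconcave. Hence it is nonincreasing on $[0,\infty)$, and it is positive and continuous on the interior $(-m,m)$ of its support, where $0<m\le\infty$. Values $z$ of $Z=X-\theta$ are always taken in $(-m,m)$.

*Checklist*

- $\bar G=1-G$, so that $\bar G(z)=G(-z)$
- $\beta=\frac{\alpha}{1+\alpha}$ and $\kappa=\frac{1-\alpha}{1+\alpha}$, so that $\beta+\alpha\beta=\alpha$ and $2\beta+\kappa=1$
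- $d_0<d_1$: the points with $\bar G(d_0)=\beta$ and $\bar G(d_1)=\frac\alpha2$
- $R_h(v)=G(G^{-1}(v)+h)$ for $0<v<1$ and $h\ge0$, which is continuous and nondecreasing in both $v$ and $h$
- a *miss* at $\theta$: a value $z$ such that $\theta\notin I(\theta+z)$
- $p(\theta)$, $q(\theta)$: the probabilities that $Z$ is a positive, respectively negative, miss at $\theta$, so that $1-C=p+q$

The first lemma contains all that we use of logconcavity beyond the properties just listed.

**Lemma 1.** *Let $h\ge0$.*

(a) *$R_h$ is concave.*

(b) *If $v<\alpha R_h(v)$ holds for some $v$, it holds for all smaller $v>0$.*

(c) *$v<\alpha R_{2d_0}(v)$ for all $v\in(0,\beta)$.*

*Proof.* **(a)** Except at one point at most, $R_h'(v)=g(z+h)/g(z)$ with $z=G^{-1}(v)$. This ratio is nonincreasing because $\log g$ is concave.

**(b)** The function $f(v)=\alpha R_h(v)-v$ is concave and $f(0+)\ge0$.

**(c)** For $h=2d_0$ we have $f(\beta)=\alpha G(d_0)-\beta=0$ and $f'(\beta)=\alpha\frac{g(d_0)}{g(-d_0)}-1=\alpha-1<0$. Thus $f>0$ just to the left of $\beta$, and (b) applies. □

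The posterior density at $t\ge0$ is $g(x-t)/G(x)$, a nonincreasing function of $|t-x|$. The HPD interval is therefore
$$I(x)=[x-r,\,x+r]\cap[0,\infty),$$
with $r=r(x)$ chosen to give posterior probability $1-\alpha$. (If $g$ has a flat top, HPD sets need not be unique, and this is the version studied in [6].)

**Lemma 2.** *A value $z$ is a miss at $\theta$ if and only if $\bar G(|z|)<T(\theta+z)$, where*
$$T(x)=\min\Big\{\alpha G(x),\ \frac\alpha2+\frac{1-\alpha}2\,\bar G(x)\Big\}.$$
*The second term gives the minimum when $x\ge d_0$, and every miss satisfies $|z|>d_0$.*

*Proof.* The equation defining $r$ is
$$\min\{G(x)-\bar G(r),\ 1-2\bar G(r)\}=(1-\alpha)G(x),$$
whose solution is $\bar G(r)=T(x)$. A miss means $|z|>r(\theta+z)$, which gives the criterion. The first term of $T$ is nondecreasing, the second is nonincreasing, and both equal $\beta$ at $d_0$. Hence the second is the smaller for $x\ge d_0$, and $T\le\beta=\bar G(d_0)$ everywhere. □

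The next two lemmas apply this criterion to positive and to negative misses.

**Lemma 3.** *There is a nondecreasing function $\theta\mapsto c_\theta\ge d_0$, strictly increasing if $m=\infty$, such that*
$$p(\theta)=\bar G(c_\theta)=\frac\alpha2+\frac{1-\alpha}2\,\bar G(\theta+c_\theta).\tag{1}$$
*Moreover, for all $c\ge c_\theta$, with equality at $c=c_\theta$,*
$$p(\theta)\le\beta-\kappa\{G(\theta+c)-G(c)\}.\tag{2}$$

*Proof.* By Lemma 2, the positive misses are the $z\ge d_0$ with $\bar G(z)<\frac\alpha2+\frac{1-\alpha}2\bar G(\theta+z)$. This inequality fails at $z=d_0$ and holds for $z>d_1$. Subtracting $\frac{1-\alpha}2\bar G(z)$ from both sides and dividing by $\frac{1+\alpha}2$ turns it into
$$\bar G(z)<\beta-\kappa\int_0^\theta g(z+s)\,ds .$$
Both sides are continuous in $z$. The left side is strictly decreasing in $z$ and the right side is nondecreasing. So they agree at a single point $c_\theta\ge d_0$, the positive misses are the $z>c_\theta$, and (1) and (2) follow. The right side is nonincreasing in $\theta$, strictly so if $m=\infty$, which gives the monotonicity of $c_\theta$. □

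**Lemma 4.**

(a) *$q$ is nonincreasing on $[2d_0,\infty)$, with $q(2d_0)=\beta$ and $q(\theta)<\beta$ for $\theta>2d_0$.*

(b) *Let $d_1<\tau\le2d_0$ and $w=q(\tau)$. Then $\frac\alpha2<w\le\beta$ and, for $0\le\theta\le\tau$, with equality at $\theta=\tau$,*
$$q(\theta)\le\alpha R_\theta(w).\tag{3}$$

*Proof.* Since $G(Z)$ is uniform, Lemma 2 says that $q(\theta)$ is the length of the set of $v\in(0,\beta)$ satisfying both
$$\text{(A)}\quad v<\alpha R_\theta(v)\qquad\text{and}\qquad\text{(B)}\quad 2v+(1-\alpha)R_\theta(v)<1 .$$
The left side of (B) is strictly increasing in $v$. At $v=\beta$ it equals $2\beta+(1-\alpha)G(\theta-d_0)$, which is at most $1$ exactly when $\theta\le2d_0$. Thus (B) holds on all of $(0,\beta)$ if $\theta\le 2d_0$, and fails near $\beta$ if $\theta>2d_0$.

**(a)** For $\theta\ge2d_0$, (A) holds on all of $(0,\beta)$ by Lemma 1(c). Only (B) matters, and it becomes more restrictive as $\theta$ grows. All three claims follow.

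**(b)** For $\theta\le2d_0$, only (A) matters. When $\theta=\tau$, it holds at $v=\frac\alpha2$ because $G(\tau-d_1)>\frac12$, and it fails at $v=\beta$ because $\alpha G(\tau-d_0)\le\beta$. By Lemma 1(b) and continuity, it holds exactly on $(0,w)$, where $\frac\alpha2<w\le\beta$ and $w=\alpha R_\tau(w)$.

If $v$ satisfies (A) at some $\theta\le\tau$, it also does at $\tau$. Hence $v<w$, and so $v<\alpha R_\theta(v)\le\alpha R_\theta(w)$. This proves (3). □

We now add the bounds (2) and (3).

**Theorem 1.** *If $d_1<\tau\le2d_0$, then $C(\theta)>C(\tau)$ for all $\theta\in[0,\tau)$.*

*Proof.* Put $c=c_\tau$, and write $q(\tau)=G(-b)$, so that $d_0\le b<d_1$ by Lemma 4(b). By Lemma 1(a), the function
$$\Psi(t)=\alpha t+\beta-\kappa\{R_{b+c}(t)-G(c)\}$$
is convex. For $0\le\theta\le\tau$, let $t_\theta=G(\theta-b)$. As $\theta-b\in(-d_1,d_0]$ stays inside the support, $t_\theta$ is strictly increasing and $R_{b+c}(t_\theta)=G(\theta+c)$. Since $c\ge c_\theta$, the sum of (2) and (3) reads
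$$1-C(\theta)\le\Psi(t_\theta),\qquad\text{with equality at }\theta=\tau .$$
At the two endpoints, using $p(\tau)\ge\frac\alpha2$ and $\frac\alpha2<q(\tau)\le\beta$, we have
$$\Psi(t_0)=\alpha q(\tau)+\beta\ \le\ \alpha\beta+\beta=\alpha\ <\ p(\tau)+q(\tau)=\Psi(t_\tau).$$
A convex function lies below its chord, so $\Psi(t_\theta)<\Psi(t_\tau)=1-C(\tau)$ for $\theta<\tau$. □

**Corollary 1** (the theorem of [6])**.** *Properties (i)–(iv) hold for every symmetric logconcave $g$ and every $\alpha\in(0,1)$. The minimizer in (i) is unique and the decrease in (iv) is strict. If $g>0$ everywhere, $C$ is strictly increasing on $[2d_0,\infty)$.*

*Proof.* Lemma 1(c) at $v=G(-2d_0)$ and at $v=G(-3d_0)$ gives
$$\bar G(2d_0)<\frac\alpha2\qquad\text{and}\qquad\bar G(3d_0)<\alpha\beta,\tag{4}$$
each being trivial if its left side vanishes.

The first inequality says that $d_1<2d_0$. Theorem 1 then shows that $C$ is strictly decreasing on $(d_1,2d_0]$ and that $C>C(2d_0)$ on $[0,2d_0)$. By Lemma 3, $p$ is nonincreasing, strictly so if $m=\infty$. Together with Lemma 4(a), this gives the stated monotonicity on $[2d_0,\infty)$, and $C>C(2d_0)$ on $(2d_0,\infty)$. Thus (i) and (iv) hold.

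Property (iii) holds because $p\ge\frac\alpha2$ by (1). Finally, (1) and $q(2d_0)=\beta=\alpha-\alpha\beta$ give
$$C(2d_0)=1-\frac{3\alpha}2+\alpha\beta-\frac{1-\alpha}2\,\bar G(2d_0+c_{2d_0}).\tag{5}$$
Since $c_{2d_0}\ge d_0$, (4) shows that the last subtracted term lies between $0$ and $\alpha\beta=\frac{\alpha^2}{1+\alpha}$. This is (ii). □

## 3. Examples and final comments

*Remark* 1. If only the bound $C\ge1-\frac{3\alpha}2$ is wanted, Lemmas 1 and 2 suffice. Since misses have $|z|>d_0$, a negative miss satisfies $G(z)<\alpha G(\theta-d_0)$, and a positive miss satisfies $\bar G(z)<\frac\alpha2+\bar G(\theta+d_0)$. Lemma 1(c) gives $\bar G(\theta+d_0)\le\alpha\bar G(\theta-d_0)$, with equality at $\theta=0$. As $G(Z)$ is uniform,
$$1-C(\theta)\le\alpha G(\theta-d_0)+\frac\alpha2+\alpha\bar G(\theta-d_0)=\frac{3\alpha}2\qquad(\theta\ge0).$$
We have not been able to compare this derivation with the full text of [3], and claim no priority for it.

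The two examples below give the smallest and largest possible values of the minimum coverage, the latter for $\alpha\le\frac12$.

**Example 1.** (Laplace model) For any $g$ in our class, $R_{d_0}$ is concave and nonnegative, so $R_{d_0}(v)/v$ is nonincreasing. This ratio equals $\frac1{2\beta}$ at $v=\beta$. Therefore
$$\bar G(y+d_0)\le2\beta\,\bar G(y)\qquad(y\ge0),$$
with equality for $g(z)=\frac12e^{-|z|}$. Applying this twice in (1) gives $p(2d_0)\le\frac\alpha2+2(1-\alpha)\beta^2p(2d_0)$. Hence
$$\min_{\theta\ge0}C(\theta)\ \ge\ \frac1{1+\alpha}-\frac{\alpha}{2-4(1-\alpha)\beta^2},$$
with equality in the Laplace model. That model, whose coverage was computed in [6], is thus least favourable for every $\alpha$. For $1-\alpha=0.90$, the minimum coverage of every symmetric logconcave model lies between $0.8583$ and $0.8591$.

**Example 2.** (Uniform model) Let $g$ be uniform on $(-1,1)$ and let $\alpha\le\frac12$. Then $d_0=\kappa\ge\frac13$, so the last term of (5) vanishes and the upper bound in (ii) is attained. For $\theta\ge2$ we have $T(X)=\frac\alpha2$ almost surely, so $C(\theta)=1-\alpha$. The increase on $(2d_0,\infty)$ therefore need not be strict when the support is bounded.
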